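# Lattice Point Projections and Convex Parametric Integer Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sentences of the form "for every integer point $x$ of a polytope there is an integer vector $y$ such that $(x,y)$ lies in one of the convex sets $K_1,\dots,K_k$." For polyhedra in fixed dimension, Kannan decided such sentences in polynomial time. We extend his theorem to arbitrary convex sets. When the dimensions and $k$ are fixed, polynomially many values of $x$, chosen adaptively, produce either a counterexample or polytopes inside the $K_i$ for which the sentence already holds. This gives polynomial-time algorithms for convex semialgebraic sets, for linear systems with any number of continuous existential variables, for convex integer max–min problems, and for integer programs with a fixed number of arbitrary reverse convex constraints. Every true sentence also has a response rule encoded by a short rational generating function.

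## 1. Introduction

In this paper we show that a universal quantifier over the lattice points of a polytope can be placed in front of a convex integer program without losing polynomial-time solvability in fixed dimension. The problem has the same form as a device that Köppe, Ryan and Queyranne (2011) used for integer programming games. They describe the equilibria as the points that remain in a feasible set after a fixed number of projections of lattice point sets in polytopes have been deleted. The generating function calculus of Barvinok and Woods (2003) then applies. Our deleted sets come from general convex sets, and we use their device in Section 5.1 to encode response rules.

The question is suggested by two extensions of the theorem of Lenstra (1983). Khachiyan and Porkolab (2000) kept the single existential quantifier and replaced polyhedra by convex semialgebraic sets. Kannan (1990, 1992) kept polyhedra and added a universal quantifier; see also Eisenbrand and Shmonin (2008). To our knowledge it has been open whether both extensions can be made at once. The known algorithms for two quantifiers work from a list of linear inequalities, whereas the integer hull of a convex set can have exponentially many facets already in the plane.

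Even without existential variables only special cases were known. The task is then to find a lattice point of a polytope outside $k$ convex sets, which is called *reverse convex* integer programming. For $k=1$ it suffices to test the vertices of the integer hull (Hartmann 1989, Cook et al. 1992). For fixed $k\ge2$, Hildebrand and Göß (2024) gave a polynomial-time algorithm when the sets admit a *boundary hyperplane cover*, which roughly means that their boundaries meet only inside known hyperplanes. The recent fixed-dimension algorithms of Wei (2026) and Ari and Hildebrand (2026) treat one quadratic or cubic function over a polyhedron. Those of Sugishita and Carvalho (2026) treat linear bilevel programs.

Our main result answers the question, and its statement mentions no convex set. Let $f$ be an *arbitrary* bounded function from the lattice points of a polytope $P\subset\mathbb R^d$ to $\mathbb Z^n$, where $d$ and $n$ are fixed. In polynomial time we find finitely many points of the graph of $f$ whose convex hull contains a lattice point above *every* lattice point of $P$. Any convex set that contains the sampled points contains their hull. Hence a forall-exist sentence reduces to polynomially many existential ones.

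The paper makes the following contributions:

- It decides convex forall-exist sentences in polynomial time in fixed dimension, using only a solver for the inner feasibility problem.
- It solves integer programs over a polytope with a fixed number of reverse convex constraints, using only membership tests and with no assumption on how the boundaries meet.
- It encodes a complete rule $x\mapsto y$ for every true sentence as a short rational generating function.

Two ideas recur, and both have counterparts in Köppe, Ryan and Queyranne:

- We treat the set of counterexamples as a polytope with a fixed number of projections deleted. Unions are needed even when $k=1$, because our induction replaces one projection by several projections with fibers of smaller dimension.
- We extend each point by a coordinate that records the value of a nonlinear function, so that a nonlinear relation becomes linear. In their work the coordinate is a payoff. Here it is a rounded prediction of the response.

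Section 2 defines the problems, and Section 3 states the results that we import. Section 4 proves the main theorem. Section 5 treats generating functions, optimization, enumeration and reverse convex programs. Section 6 considers max–min problems and threat points.

## 2. Convex Forall-Exist Problems

Throughout, $\operatorname{proj}$ denotes the projection $(x,y)\mapsto x$, and $\log$ is the binary logarithm.

**Definition 1 (Convex forall-exist problem).** Let $P\subset\mathbb R^d$ be a rational polytope, let $X=P\cap\mathbb Z^d$, and let $K_1,\dots,K_k\subseteq\mathbb R^d\times\mathbb R^n$ be convex. The problem is to decide the sentence

$$\forall x\in X\quad\exists y\in\mathbb Z^n:\quad (x,y)\in K_1\cup\dots\cup K_k. \tag{1}$$

Equivalently, it is to decide whether the set of *counterexamples*

$$E=X\setminus\bigcup_{i=1}^k\operatorname{proj}\bigl(K_i\cap\mathbb Z^{d+n}\bigr) \tag{2}$$

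is empty.

The sets $K_i$ need not be closed or bounded, and $n=0$ is allowed. We access them in the following way.

**Definition 2 (Response oracle).** A *response oracle with bound $M$* receives a point $x\in X$. If $x\in E$, it says so. Otherwise it returns an index $i$ and a vector $y\in\mathbb Z^n$ with $(x,y)\in K_i$ and $\|y\|_\infty\le M$.

An oracle call is charged the time needed to write the query and read the answer. By storing answers, we may assume that a repeated query receives the same answer.

**Proposition 1.** *Let $d$, $n$ and $k$ be fixed. In each of the following cases there is a polynomial-time response oracle for which $\log M$ is polynomial in the input length.*

1. *$n=0$, and membership of integer points in each $K_i$ can be tested in polynomial time.*
2. *Each $K_i$ is a convex set given by a Boolean combination of inequalities between densely encoded integer polynomials.*
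3. *Each $K_i$ has the form $\{(x,y):\exists w\in\mathbb R^{m},\ Ax+By+Cw\le b\}$ with rational data, where $m$ is part of the input.*

*Proof.* Case 1 is immediate. In case 2, substituting $x$ leaves a convex semialgebraic subset of $\mathbb R^n$. For fixed $n$, the algorithm of Khachiyan and Porkolab (2000) finds an integer point of such a set, or shows that there is none, in time polynomial in the number, degrees and coefficient lengths of the polynomials. In case 3, substituting $x$ leaves a mixed-integer linear system with $n$ integer variables. Lenstra (1983, Section 5) solves such systems in polynomial time for fixed $n$. In both cases the running time bounds the length of $y$. ∎

**Example 1 (Robust production planning).** Demand for $d$ indivisible goods can be any lattice point $x$ of a polytope. After observing $x$, a firm chooses integer batch numbers $y$ for $n$ processes, together with continuous flows $w$ in a distribution network of arbitrary size. The question of whether every demand can be met within a given budget belongs to case 3. If the network is replaced by a convex polynomial cost function of $(x,y)$, it belongs to case 2.

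## 3. Background on generating functions and lattices

A *short rational generating function* of a finite set $T\subset\mathbb Z^p$ is an expression

$$\sum_{z\in T}\xi^z=\sum_{i\in I}\gamma_i\,\frac{\xi^{c_i}}{(1-\xi^{d_{i1}})\cdots(1-\xi^{d_{is_i}})}$$

of polynomial length, in which the $s_i$ are bounded by a constant. The next statement combines Barvinok (1994) with Theorem 1.7 and Corollary 3.7 of Barvinok and Woods (2003).

**Theorem 1 (Projections and Boolean operations).** *Fix the number of polytopes and all dimensions. Given rational polytopes and integer linear maps into $\mathbb Z^p$, let $T_1,\dots,T_r$ be the images of their lattice point sets. For any set formed from $T_1,\dots,T_r$ by unions, intersections and differences, one can compute a short rational generating function and the cardinality in polynomial time.*

For a nonempty compact set $F$ and a vector $c$, write
$$\operatorname{width}_c F=\max_{y\in F}c\cdot y-\min_{y\in F}c\cdot y.$$

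**Theorem 2 (Flatness; see Kannan and Lovász 1988).** *For each $n\ge1$ there is an integer $\omega\ge1$ with the following property. If $1\le m\le n$ and a nonempty compact convex set $F\subset\mathbb R^m$ contains no lattice point, then $\operatorname{width}_cF\le\omega$ for some nonzero $c\in\mathbb Z^m$.*

**Theorem 3 (Basis reduction; Lenstra, Lenstra and Lovász 1982).** *Given a basis of a rational lattice $\Lambda\subset\mathbb R^j$ of full rank, one can compute in polynomial time a basis $b_1,\dots,b_j$ such that*
$$\prod_{i=1}^j\|b_i\|\le2^{j(j-1)/4}\det\Lambda .$$
*Moreover, $\|b_i\|\le2^{(j-1)/2}\max(\|v_1\|,\dots,\|v_i\|)$ for every $i$ and all linearly independent $v_1,\dots,v_i\in\Lambda$.*

We also use three standard facts about fixed dimension. Integer linear programs can be solved in polynomial time (Lenstra 1983). Vertex and inequality descriptions of a polytope can be converted into each other in polynomial time. A hyperplane arrangement has polynomially many cells.

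## 4. Calculating Sufficient Samples in Fixed Dimension

Our goal is to replace the convex sets in (2) by polytopes spanned by answers of the oracle. For the induction, we let the dimension of $y$ depend on the index $i$.

**Definition 3 (Policy and sufficient sample).** A *policy of type $(n_1,\dots,n_k)$* on $X=P\cap\mathbb Z^d$ assigns to every $x\in X$ a *color* $\chi(x)\in\{1,\dots,k\}$ and a *witness* $f(x)\in\mathbb Z^{n_{\chi(x)}}$. For $S\subseteq X$ put

$$K_i[S]=\operatorname{conv}\{(s,f(s)):s\in S,\ \chi(s)=i\}\subset\mathbb R^{d+n_i}.$$

The sample $S$ *serves* $x$ if $x\in\operatorname{proj}(K_i[S]\cap\mathbb Z^{d+n_i})$ for some $i$. It is *sufficient* if it serves every point of $X$.

No regularity is assumed of $\chi$ or $f$. The color that serves $x$ may differ from $\chi(x)$. A served point remains served when the sample grows.

We first treat policies without witnesses, which we call *colorings*. In that case $S$ serves $x$ exactly when $x$ is a convex combination of points of $S$ that have a common color.

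**Lemma 1.** *Given a coloring of $\{0,\dots,N-1\}$ with $k$ colors, a deterministic procedure with at most $2+k\lceil\log N\rceil$ queries finds distinct colors $i_1,\dots,i_r$ and positions $l_a\le u_a$ of color $i_a$ such that*

$$l_1=0,\qquad u_r=N-1,\qquad l_{a+1}\le u_a+1\quad(1\le a<r). \tag{3}$$

*Proof.* Query $0$ and $N-1$. At any stage, the *span* of a color is the interval between its first and last queried positions. A *gap* is a pair of consecutive queried positions, at distance at least $2$, that is not contained in a single span. In each round, query an integer midpoint of every gap.

The left end of a gap is the last queried position of its color, so there are at most $k$ gaps. Spans only grow, so each gap of the next round is one half of a present gap. Thus no gap remains after $\lceil\log N\rceil$ rounds, and then the spans cover all positions.

Take a span $[l_1,u_1]$ that contains $0$. As long as $u_a<N-1$, take a span $[l_{a+1},u_{a+1}]$ that contains $u_a+1$. The right ends increase strictly, so the colors are distinct. ∎

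A *box* with *sides* $N_1,\dots,N_d$ is the set $\prod_i\{0,\dots,N_i-1\}$; its sides are encoded in binary. A *slab of index $j$* is a set

$$\{x\in\mathbb R^d:\ \varphi(x_1,\dots,x_{j-1})\le x_j\le\varphi(x_1,\dots,x_{j-1})+1\},$$

where $\varphi$ is a rational affine function.

The next lemma nests the bisection of Lemma 1. Nested bisection has also been applied to convex covers of a real simplex in fair division (Grebennikov et al. 2021). What matters here is that the number of points and slabs in the output does not depend on the box.

**Lemma 2.** *Fix $d$ and $k$. There are a constant $B$ and a polynomial-time algorithm for the following task. Given a box $Q\subset\mathbb Z^d$ and an oracle for a $k$-coloring of $Q$, find a set $S\subseteq Q$ with $|S|\le B$ and at most $B$ slabs, such that $S$ serves every point of $Q$ outside the slabs.*

*Proof.* We use induction on $d$, for all $k$ at once. For $d=0$, take $S=Q$.

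For $d\ge1$, write the points of $Q$ as $(t,z)$, where $t$ lies in a box $Q'\subset\mathbb Z^{d-1}$ and $0\le z<N_d$. Applied to the line above $t$, Lemma 1 yields a sequence of colors $(i_1,\dots,i_r)$ and positions $l_a(t),u_a(t)$. Regard the sequence $(i_1,\dots,i_r)$ as the color of $t$. This defines a coloring of $Q'$ with at most $(k+1)^k$ colors, and each of its values can be computed in polynomial time.

The induction hypothesis gives a set $S'\subseteq Q'$ and some slabs. We keep these slabs, now viewed in $\mathbb R^d$. Let $S$ consist of all points $(s,l_a(s))$ and $(s,u_a(s))$ with $s\in S'$.

We add further slabs as follows. Consider each affinely independent set $T\subseteq S'$ whose points share one sequence $(i_1,\dots,i_r)$, and each $a<r$. Compute an affine function $\varphi$ with $\varphi(s)=u_a(s)$ for all $s\in T$, and add the slab $\varphi(t)\le z\le\varphi(t)+1$. The numbers of points and slabs are bounded in terms of $d$ and $k$.

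Now let $(t,z)\in Q$ lie outside all slabs. Then $S'$ serves $t$. By Carathéodory's theorem, $t$ is a convex combination $\sum_{s\in T}\mu_ss$ for one of the sets $T$ above. Put

$$\bar l_a=\sum_{s\in T}\mu_sl_a(s),\qquad \bar u_a=\sum_{s\in T}\mu_su_a(s).$$

These numbers satisfy (3) with $N=N_d$. Let $a$ be the least index with $z\le\bar u_a$. If $z<\bar l_a$, then $a>1$ and $\bar u_{a-1}<z<\bar u_{a-1}+1$. This would place $(t,z)$ in the slab belonging to $T$ and $a-1$. Hence $(t,z)$ lies on the segment from $(t,\bar l_a)$ to $(t,\bar u_a)$. Both ends are convex combinations of points of $S$ of color $i_a$. ∎

A slab can still contain exponentially many points of $Q$, so we put these points into a new box. Let $V_i(Q)$ be the product of the $i$ smallest sides of $Q$, with $V_0(Q)=1$. Set $C=(2d)^d\,2^{d^2}$.

**Lemma 3.** *Let $Q$ be a box with sides $N_1\le\dots\le N_d$, and let $H$ be a slab of index $j$. In polynomial time one can find an affine automorphism of $\mathbb Z^d$ that maps $Q\cap H$ into a box $Q'$ with the following property. Either some side of $Q'$ equals $1$, or*

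$$V_i(Q')\le C\,V_i(Q)\ \text{ for all } i,\qquad\text{and}\qquad V_j(Q')\le C\,V_{j-1}(Q). \tag{4}$$

*Proof.* Let $\varphi=\varphi_0+\sum_{i<j}\varphi_ix_i$ be the function that defines $H$. For $c\in\mathbb Z^j$ put

$$\Gamma(c)=\bigl(N_1(c_1+c_j\varphi_1),\ \dots,\ N_{j-1}(c_{j-1}+c_j\varphi_{j-1}),\ c_j\bigr).$$

We have the identity

$$\sum_{i\le j}c_ix_i=\sum_{i<j}(c_i+c_j\varphi_i)x_i+c_j\bigl(x_j-\varphi(x)\bigr)+c_j\varphi_0 .$$

On $Q\cap H$ it confines the left side to an explicit interval of length at most $\|\Gamma(c)\|_1\le d\,\|\Gamma(c)\|$.

The lattice $\Gamma(\mathbb Z^j)$ has determinant $V_{j-1}(Q)$. It contains the independent vectors $\Gamma(e_i)$, $i<j$, of lengths $N_i$. Theorem 3 therefore gives a basis $c^1,\dots,c^j$ of $\mathbb Z^j$ for which the numbers $\beta_i=\|\Gamma(c^i)\|$ satisfy

$$\beta_1\cdots\beta_j\le2^{j(j-1)/4}\,V_{j-1}(Q),\qquad \beta_i\le2^{(j-1)/2}N_i\quad(i<j).$$

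Replace the first $j$ coordinates by the forms $c^i\cdot(x_1,\dots,x_j)$, shifted by suitable integers, and keep the other coordinates. Then $Q\cap H$ is mapped into a box $Q'$ with sides $N'_i\le d\beta_i+1$ for $i\le j$ and $N'_i=N_i$ for $i>j$.

Suppose that no side equals $1$. Then $d\beta_i\ge1$, so $N'_i\le2d\beta_i$ for $i\le j$. Since $V_i(Q')\le N'_1\cdots N'_i$, we obtain $V_i(Q')\le C\,V_i(Q)$ for $i<j$, and $V_i(Q')\le C\,V_i(Q)/N_j$ for $i\ge j$. This proves (4). ∎

We now alternate Lemmas 2 and 3. As in the cone decomposition of Barvinok (1994), the recursion has bounded branching and doubly logarithmic depth.

**Lemma 4.** *Fix $d$ and $k$. Given a box $Q$ and an oracle for a $k$-coloring of all of $\mathbb Z^d$, one can compute in polynomial time a set $S\subset\mathbb Z^d$ that serves every point of $Q$.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial. Put $\varepsilon=1/(2d^2)$. Call a box *narrow* if some side is at most $C^{1/\varepsilon}$, and *wide* otherwise. A narrow box is the union of a bounded number of $(d-1)$-dimensional boxes in parallel lattice hyperplanes. The induction hypothesis handles these.

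For a wide box $Q$ we build a tree with root $Q$. Each node carries a box and an affine automorphism of $\mathbb Z^d$ that leads back to the original coordinates. We permute coordinates so that the sides are in nondecreasing order. Narrow nodes are leaves and are handled as above.

At a wide node, apply Lemma 2 to the transported coloring and add the resulting points, in the original coordinates, to $S$. Then use Lemma 3 to create one child for each slab. Affine maps preserve convex combinations. So every point of a node is either served or passed to a child, and it remains only to bound the tree.

For a wide box $Q_1$ define

$$\Psi(Q_1)=\prod_{i=1}^d\log V_i(Q_1)\ \ge\ 1.$$

Let $Q_2$ be a wide child of $Q_1$ that comes from a slab of index $j$. Since $Q_1$ is wide, $\log C\le\varepsilon\log V_i(Q_1)$ for all $i\ge1$. Since the sides are sorted, $V_{j-1}(Q_1)\le V_j(Q_1)^{1-1/j}$. Hence (4) gives

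$$\frac{\Psi(Q_2)}{\Psi(Q_1)}\le(1+\varepsilon)^{d-1}\Bigl(1-\frac1d+\varepsilon\Bigr)\le e^{d\varepsilon-1/d}=e^{-1/(2d)}.$$

Let $L=\log|Q|$. At the root we have $\Psi\le L^d$, so the depth is at most $2d^2\ln L+1$. Each node has at most $B$ children, so the tree has $L^{O(1)}$ nodes.

Finally we bound the encoding lengths. By (4), every wide node satisfies $\log V_d\le L+O(\log L)$. In the node's own coordinates, Lemmas 2 and 3 therefore produce slabs, maps and child boxes whose lengths are bounded by one polynomial in $L$. A composition of $O(\log L)$ such maps also has polynomial length. Thus all queries, and all inputs passed to dimension $d-1$, have polynomial length. ∎

**Corollary 1.** *Fix $d$ and $k$. Given a rational polytope $P\subset\mathbb R^d$ and an oracle for a $k$-coloring of $P\cap\mathbb Z^d$, one can compute a sufficient sample in polynomial time.*

*Proof.* The polytope $P$ is the union of the polynomially many simplices spanned by affinely independent sets of its vertices. Each such simplex $\Delta$ is described by at most $2d+1$ inequalities.

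Keep the given colors on $\Delta\cap\mathbb Z^d$. Give every other lattice point a new color, namely the first of these inequalities that it violates. Apply Lemma 4 to a translated box that contains $\Delta\cap\mathbb Z^d$. The convex hull of points that violate a common inequality misses $\Delta$. Hence the sampled points inside $\Delta$ serve all of $\Delta\cap\mathbb Z^d$. Take the union of these samples over all $\Delta$. ∎

For $k=1$, a sufficient sample is simply one that contains the vertices of the integer hull. Corollary 1 thus extends the polynomial bound on the number of these vertices to any fixed number of colors.

We can now admit witnesses. Two ingredients of the proof are classical. The dyadic slack cells of Step 2 go back to Hayes and Larman (1983) and Cook et al. (1992). Rounding along a flat direction, as in Step 4, underlies the work of Kannan (1992) and Eisenbrand and Shmonin (2008). In our setting the flat direction cannot be read from the input, and it has to be learned from the oracle.

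**Theorem 4 (Sampling Theorem).** *Fix $d$ and a type $(n_1,\dots,n_k)$. There is a polynomial-time algorithm that receives*

- *(I₁) a rational polytope $P\subset\mathbb R^d$ and an integer $M\ge1$, in binary encoding;*
- *(I₂) an oracle for a policy $(\chi,f)$ of this type on $X=P\cap\mathbb Z^d$, with $\|f(x)\|_\infty\le M$ for all $x\in X$;*

*and returns*

- *(O₁) a sufficient sample $S\subseteq X$.*

*Proof.* Choose $n\ge1$ with $n_i\le n$ for all $i$. Let $\omega$ be the constant of Theorem 2, and put $R=(8n+4)\omega$. Define the *weight* of a type as $\sum_i(2R+2)^{n_i}$. Keeping $n$ fixed, we use induction on the weight, for all $d$ at once. Let $\ell$ denote the input length. The points of $X$ and their witnesses have encoding length $O(\ell)$.

*Step 1: colors.* Apply Corollary 1 to $\chi$, obtaining a sample $S_0$. Let $P_i\subseteq P$ be the convex hull of its points of color $i$. The polytopes $P_i$ cover $X$. If $n_i=0$, then $S_0$ already serves $P_i\cap\mathbb Z^d$. In particular, the theorem holds when all $n_i$ vanish. From now on, fix a color $i$ with $n_i\ge1$ and $P_i\neq\emptyset$.

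*Step 2: cells.* Describe $P_i$ by inequalities with integer data. At a lattice point of $P_i$, the slack of each inequality lies in one of the ranges $\{0\}$ or $[2^e,2^{e+1}-1]$ with $e\ge0$. Prescribing a range for each inequality defines a polytope $Z\subseteq P_i$, which we call a *cell*.

Distinct cells are separated by hyperplanes on which a slack equals $2^e-\frac12$. There are polynomially many relevant hyperplanes, and hence polynomially many nonempty cells. We list the cells that contain lattice points by prescribing the ranges one at a time, discarding infeasible choices with Lenstra's algorithm.

If two slacks $\sigma,\sigma'$ lie in the same range, then $2\sigma-\sigma'\ge0$. Therefore

$$2x-x'\in P_i\qquad\text{for all }x,x'\in Z. \tag{5}$$

It suffices to find, for each cell $Z$, a sample that serves $Z\cap\mathbb Z^d$. The union of these samples with $S_0$ is then sufficient. Fix $Z$ and a lattice point $x_0\in Z$.

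*Step 3: a flat direction.* We maintain a set $A\subseteq X$ of points of color $i$. Initially it consists of those in $S_0$. Write

$$F(x)=\{y\in\mathbb R^{n_i}:(x,y)\in K_i[A]\}.$$

This fiber is nonempty for every $x\in P_i$. By (5) and convexity, $F(x)\supseteq\frac12F(x')+\frac12F(2x-x')$ for $x,x'\in Z$. Consequently

$$\operatorname{width}_cF(x)\ge\tfrac12\operatorname{width}_cF(x')\qquad\text{for all }x,x'\in Z\text{ and all }c. \tag{6}$$

Search for a nonzero $c\in\mathbb Z^{n_i}$ with $\operatorname{width}_cF(x_0)\le2\omega$. This takes $n_i$ integer linear programs in the unknown $c$. Each has the constraints $c\cdot(v-v')\le2\omega$ for all vertices $v,v'$ of $F(x_0)$, together with one constraint $c_j\ge1$.

If there is no such $c$, then (6) and Theorem 2 show that $F(x)$ contains a lattice point for every $x\in Z$. In that case $A$ serves the cell, and we are done.

Otherwise, divide $c$ by the greatest common divisor of its entries. By linear programming duality, we can compute a rational affine function $\lambda$ such that

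$$c\cdot y\le\lambda(x)\ \text{ for all }(x,y)\in K_i[A],\qquad \lambda(x_0)=\max_{y\in F(x_0)}c\cdot y .$$

Let $x\in Z$ and $y\in F(x)$, and choose any $y'\in F(2x_0-x)$. Then $\frac12(y+y')\in F(x_0)$, so

$$c\cdot y\ \ge\ 2\bigl(\lambda(x_0)-2\omega\bigr)-\lambda(2x_0-x)\ =\ \lambda(x)-4\omega .$$

Hence

$$\bigl|c\cdot y-\lfloor\lambda(x)\rfloor\bigr|\le4\omega\qquad\text{for all }x\in Z,\ y\in F(x). \tag{7}$$

Call a lattice point $x\in Z$ an *outlier* if $\chi(x)=i$ and $\bigl|c\cdot f(x)-\lfloor\lambda(x)\rfloor\bigr|>R$.

*Step 4: the extended policy.* Let $q$ be a positive common denominator of the coefficients of $\lambda$, and put

$$\hat P=\{(x,t):x\in Z,\ \lambda(x)-1+1/q\le t\le\lambda(x)\}\subset\mathbb R^{d+1}.$$

Its lattice points are exactly the points $(x,\lfloor\lambda(x)\rfloor)$ with $x\in Z\cap\mathbb Z^d$. Compute a unimodular matrix $U$ with first row $c$. For $x$ of color $i$, write $Uf(x)=(c\cdot f(x),\,g(x))$ with $g(x)\in\mathbb Z^{n_i-1}$. Define a policy on the lattice points $(x,t)$ of $\hat P$ as follows.

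- If $\chi(x)\ne i$, keep the color $\chi(x)$ and the witness $f(x)$.
- If $\chi(x)=i$ and $x$ is not an outlier, use the color $(i,\delta)$, where $\delta=c\cdot f(x)-t\in\{-R,\dots,R\}$, and the witness $g(x)$.
- If $x$ is an outlier, use the color $(i,0)$ and the witness $0$ as placeholders.

In the new type, the entry $n_i$ is replaced by $2R+1$ entries $n_i-1$. The weight has therefore decreased. The new witnesses have an explicit bound of polynomial length. By induction we compute a sufficient sample $\hat S$ for the new policy, and we check whether it contains an outlier.

Suppose that it does not, and let $S_Z=\{x:(x,t)\in\hat S\}$. We claim that $S_Z$ serves the cell. For a color other than $i$, consider the map $(x,t,y)\mapsto(x,y)$. For the color $(i,\delta)$, consider the map

$$(x,t,y)\longmapsto\bigl(x,\ U^{-1}(t+\delta,\,y)\bigr).$$

Each map is affine, preserves $x$, and sends lattice points to lattice points. It also sends each sampled point of its color, together with its witness, to the corresponding pair $(s,f(s))$. Thus a lattice point above $(x,t)$ in a sample polytope of $\hat S$ is sent to a lattice point above $x$ in a sample polytope of $S_Z$. This proves the claim.

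If $\hat S$ does contain an outlier $x$, add this one point to $A$, discard $\hat S$, and restart at Step 3.

*Step 5: the number of restarts.* Let $F$ and $F'$ be the fibers over $x_0$ before and after the outlier $x$ is added, so that $F\subseteq F'$. By (7), the new fiber over $x$ has width greater than $R-4\omega=8n\omega$ in direction $c$. Inequality (6) also holds for the enlarged set $A$. Therefore

$$\operatorname{width}_cF'>4n\omega\ge2n\operatorname{width}_cF. \tag{8}$$

The dimension of the fiber over $x_0$ can increase at most $n$ times. Suppose instead that $F$ and $F'$ have the same dimension $m$. Then they have the same affine hull. By (8), the form $c$ is not constant on this hull, so $m\ge1$. Let $\kappa>0$ be the norm of $c$ restricted to the direction space of the hull.

Among the sections of $F$ by level sets of $c$, take one of largest $(m-1)$-dimensional volume $\alpha$, where $\alpha=1$ if $m=1$. The set $F'$ contains the two pyramids over this section whose apexes maximize and minimize $c$ on $F'$. Hence

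$$\operatorname{vol}_mF\le\frac{\alpha\operatorname{width}_cF}{\kappa},\qquad \operatorname{vol}_mF'\ge\frac{\alpha\operatorname{width}_cF'}{m\kappa}.$$

By (8) and $m\le n$, the volume at least doubles.

It remains to bound the range of these volumes. The fiber over $x_0$ is the image of the polytope
$$\Bigl\{\mu\ge0:\ \sum_{s\in A}\mu_s(s,1)=(x_0,1)\Bigr\}$$
under the map $\mu\mapsto\sum_s\mu_sf(s)$. By Cramer's rule, each of its vertices has a denominator of size at most $2^{O(\ell)}$, whatever the size of $A$. An $m$-dimensional fiber contains an $m$-simplex on such vertices, so its volume is at least $2^{-O(\ell)}$. It lies in $[-M,M]^{n_i}$, so its volume is at most $2^{O(\ell)}$. There are therefore $O(\ell)$ restarts.

It follows that $A$ always has polynomial size. Each attempt computes $c$, $\lambda$ and $U$ afresh from $A$, so each recursive call has an input of length polynomial in $\ell$. There are polynomially many cells and $O(\ell)$ calls for each cell. By induction, the total time is polynomial. ∎

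The result announced in the introduction follows.

**Theorem 5.** *Fix $d$, $n$ and $k$. Given $P$, $M$ and a response oracle with bound $M$ for convex sets $K_1,\dots,K_k$, one can compute in polynomial time either*

- *(O₁) a counterexample $x\in E$, or*
- *(O₂) lattice polytopes $K_i'\subseteq K_i\cap(P\times[-M,M]^n)$, possibly empty, such that $X=\bigcup_i\operatorname{proj}(K_i'\cap\mathbb Z^{d+n})$.*

*In particular, sentence (1) is decidable in polynomial time in all three cases of Proposition 1.*

*Proof.* The oracle defines a policy of type $(n,\dots,n)$ on $X\setminus E$. Extend it to $X$ by using color $1$ and witness $0$ on $E$. Compute a sufficient sample $S$ by Theorem 4.

If $S$ meets $E$, output a point of $S\cap E$. Otherwise $(s,f(s))\in K_{\chi(s)}$ for every $s\in S$. By convexity $K_i[S]\subseteq K_i$, and we output $K_i'=K_i[S]$. ∎

The following remarks show that the main hypotheses cannot simply be dropped.

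**Remark 1.** The universal variables must range over a polytope rather than a general convex set. Given positive integers $a,b,h$, it is NP-complete to decide whether $x_1^2\equiv a\pmod b$ has a solution with $0\le x_1\le h$ (Manders and Adleman 1978). Put
$$P=[0,h]\times[-a,h^2],\qquad K(\tau)=\{x\in\mathbb R^2:x_1^2-bx_2\le\tau\}.$$
There is no solution exactly when every lattice point of the convex set $P\cap K(a)$ lies in the convex set $K(a-1)$.

The number of solutions is also the difference between the values of $|E|$ for $K(a-1)$ and for $K(a)$ over $P$. So unless $\mathrm P=\mathrm{NP}$, a short rational generating function of $E$ itself cannot be computed in polynomial time.

**Remark 2.** If $n\ge1$, the number $k$ must be fixed. With $d=n=1$, $P=[0,\prod_ib_i]$ and $K_i=\{(x,y):x=a_i+b_iy\}$, a counterexample is a solution of the NP-complete problem of simultaneous incongruences (Garey and Johnson 1979). A third block of quantifiers leads to NP-hardness even for polyhedra (Nguyen and Pak 2022).

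**Remark 3.** The set $P$ must be bounded. In the nonnegative quadrant, the regions $x_1^2-Dx_2^2\ge0$ and $x_1^2-Dx_2^2\le-2$ are convex. The lattice points outside both are the solutions of $x_1^2-Dx_2^2=-1$. The smallest solution can have exponential encoding length (Lagarias 1980).

## 5. Related computations

Throughout this section, $d$, $n$ and $k$ are fixed and the input is that of Theorem 5.

### 5.1. Encoding a response rule

Theorem 5 evaluates no generating function, but it produces polytopes to which Theorem 1 applies. We can therefore select one response for every $x$ by deleting the responses that admit an improving deviation. This is the construction that Köppe, Ryan and Queyranne use for equilibria.

**Theorem 6.** *If sentence (1) is true, one can compute in polynomial time a short rational generating function of the graph of a function $\rho:X\to\mathbb Z^n$ such that $(x,\rho(x))\in K_1\cup\dots\cup K_k$ for all $x\in X$.*

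*Proof.* Take the polytopes $K_i'$ of Theorem 5. Let $v=(1,\,2M+1,\,\dots,\,(2M+1)^{n-1})$. The form $v\cdot y$ is injective on the lattice points of $[-M,M]^n$. Let $D_{ij}$ be the projection onto $(x,y)$ of the lattice points of the polytope

$$\{(x,y,y'):\ (x,y)\in K_i',\ \ (x,y')\in K_j',\ \ v\cdot y'\le v\cdot y-1\}.$$

Put

$$G=\bigcup_{i}\bigl(K_i'\cap\mathbb Z^{d+n}\bigr)\ \setminus\ \bigcup_{i,j}D_{ij}.$$

Above each point of $\bigcup_i\operatorname{proj}(K_i'\cap\mathbb Z^{d+n})=X$, the set $G$ contains exactly the response that minimizes $v\cdot y$. So $G$ is the graph of a function with the required property. It is a Boolean combination of $k+k^2$ projections, and Theorem 1 applies. ∎

The same construction verifies a sample independently of the algorithm that found it. Given any sample $S\subseteq X$ with its colors and witnesses, form $G$ from the polytopes $K_i[S]$. The sample is sufficient exactly when $|G|=|X|$, and Theorem 1 computes both numbers.

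### 5.2. Optimizing over and enumerating counterexamples

**Corollary 2.** *Let $h:P\to\mathbb R$ be quasiconcave. Suppose that its values on $X$ are integers of absolute value at most $M$, available from an oracle. In polynomial time one can minimize $h$ over $E$ or conclude that $E=\emptyset$. Moreover, $E$ can be enumerated with polynomial delay and in polynomial space.*

*Proof.* For an integer $\tau$, the set $K_{k+1}=\{x\in P:h(x)>\tau\}\times\mathbb R^n$ is convex. We obtain a response oracle for $K_1,\dots,K_{k+1}$ by answering $(k+1,0)$ when $h(x)>\tau$ and calling the given oracle otherwise. The counterexamples are now the points of $E$ with $h(x)\le\tau$. Theorem 5 and binary search on $\tau$ give the minimum.

For the enumeration, choose an integer linear form $h$ of polynomial length that is injective on $X$. After printing a point $x$, minimize $h$ again over the counterexamples in $P\cap\{x':h(x')\ge h(x)+1\}$. Only the last printed point has to be remembered. ∎

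### 5.3. Reverse convex integer programs

The case $n=0$ removes the need for a boundary hyperplane cover in the theorem of Hildebrand and Göß (2024).

**Corollary 3.** *Fix $d$ and $k$. Let $P\subset\mathbb R^d$ be a rational polytope, and let $C_1,\dots,C_k$ be convex sets given by membership oracles for integer points. Let $H_1,\dots,H_m$ be rational polyhedra, where $m$ is part of the input. Then feasibility and linear optimization for the set*

$$(P\cap\mathbb Z^d)\setminus(C_1\cup\dots\cup C_k\cup H_1\cup\dots\cup H_m)$$

*can be solved in polynomial time, and the set can be enumerated with polynomial delay.*

*Proof.* Write the $H_j$ with integer inequalities $a\cdot x\le b$. For each inequality, split $P$ into the parts $a\cdot x\le b$ and $a\cdot x\ge b+1$, and discard empty parts. No lattice point is lost. The parts lie in distinct cells of a hyperplane arrangement, so there are polynomially many. Each part is either contained in some $H_j$ or disjoint from all of them. Apply Corollary 2 to the parts of the second kind. ∎

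## 6. Max–min problems and threat points

We now consider a sequential setting. An adversary chooses $x\in X$. A decision maker then chooses an integer vector $y$ with $(x,y)\in K$ and pays $g(x,y)$. The value of this game is

$$v^*=\max_{x\in X}\ \min\{g(x,y):y\in\mathbb Z^n,\ (x,y)\in K\},$$

where an empty minimum is $+\infty$.

**Theorem 7.** *Fix $d$, $n$ and $k$. There is a polynomial-time algorithm that receives*

- *(I₁) a rational polytope $P\subset\mathbb R^d$ with $X\ne\emptyset$, and an integer $M\ge1$;*
- *(I₂) a convex set $K\subseteq[-M,M]^{d+n}$, described as in case 2 of Proposition 1;*
- *(I₃) a cost function $g=\min_{1\le a\le k}\max_{b\in L_a}p_{ab}$, where the $L_a$ are nonempty finite index sets of any size and the $p_{ab}$ are densely encoded integer polynomials that are quasiconvex on $K$;*

*and returns*

- *(O₁) the value $v^*$ and a point $x\in X$ that attains it.*

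*Proof.* First apply Theorem 5 to $K$. A counterexample shows that $v^*=+\infty$ and attains this value. If there is none, then $v^*$ is an integer, and the coefficients, the degrees and $M$ give a bound on $|v^*|$ of polynomial length.

For an integer $\tau$, the sets
$$K_a(\tau)=\{(x,y)\in K:\ p_{ab}(x,y)\le\tau\text{ for all }b\in L_a\}$$
are convex and semialgebraic. Sentence (1) holds for $K_1(\tau),\dots,K_k(\tau)$ exactly when $v^*\le\tau$. Binary search with Theorem 5 finds $v^*$. A counterexample for $\tau=v^*-1$ attains it. ∎

Köppe, Ryan and Queyranne compute the *pure threat point* of an integer programming game. This is the vector of the values $\min_{s_{-j}}\max_{s_j}u_j(s)$, where each player $j$ chooses a lattice point $s_j$ of a polytope and receives the payoff $u_j(s)$. Their payoffs are those of the next corollary with all $p_{jab}$ affine.

**Corollary 4.** *Consider an integer programming game of fixed total dimension with payoffs $u_j=\max_{1\le a\le k}\min_{b}p_{jab}$. Suppose that $k$ is fixed and that the $p_{jab}$ are densely encoded integer polynomials, quasiconcave on the product of the players' polytopes. Then the pure threat point can be computed in polynomial time.*

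*Proof.* For each player $j$, apply Theorem 7 with $x=s_{-j}$, $y=s_j$ and $g=-u_j$, taking for $K$ the product of the polytopes. The required value is $-v^*$. ∎

## 7. Conclusions and open questions

We have shown that, for deciding emptiness, deleting a fixed number of convex projections from a polytope reduces to deleting polyhedral ones, and that the polytopes can be found by sampling. This gives a common extension of the theorems of Kannan and of Khachiyan and Porkolab for universal variables that range over a polytope.

Two questions remain. First, the degree of our polynomial bound grows very quickly with $d$, $n$ and $k$, and we do not know the true size of a smallest sufficient sample. Second, Remark 2 does not apply when $n=0$. We do not know whether Corollary 1 holds with a running time that is also polynomial in the number of colors. That would allow any number of reverse convex constraints.
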